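\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bd}{\partial\Gamma}
\newcommand{\bdd}{\partial^2\Gamma}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}

\begin{document}

\title[Currents of maximal dimension]{Currents of maximal dimension for hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanaka's theorem that, up to scale, the Bowen-Margulis current is the only invariant Radon measure of maximal Hausdorff dimension on the boundary square of a non-elementary hyperbolic group. The proof uses no flow, coding, entropy or ergodic theorem. It applies to every left-invariant hyperbolic metric quasi-isometric to a word metric, and double ergodicity follows as a corollary.
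\end{abstract}

\maketitle

\section{Introduction}

Consider a non-elementary hyperbolic group $\Ga$ acting on the space $\bdd$ of ordered pairs of distinct boundary points. A \emph{current} is a $\Ga$-invariant Radon measure on $\bdd$. For the fundamental group of a closed negatively curved manifold, currents correspond to invariant measures of the geodesic flow, and the Hausdorff dimension of a current reflects the entropy of the corresponding measure. Kaimanovich \cite{Kai} studied this relation and proposed dimension as a substitute for entropy on a general hyperbolic group. Tanaka \cite{Tan} then proved the counterpart of the uniqueness of the measure of maximal entropy. Our aim is to derive his theorem directly from the geometry of the boundary.

Write $\Dc_\Ga$ for the class of left-invariant hyperbolic metrics on $\Ga$ that are quasi-isometric to a word metric. Given $d\in\Dc_\Ga$, let $v\in(0,\infty)$ be its exponential volume growth rate and $\mu$ a Patterson-Sullivan probability measure on $\bd$. The Gromov product based at the identity $o$ defines the gauge $\rho(\xi,\eta):=e^{-(\xi|\eta)_o}$, and $\rho_\times$ denotes the maximum of $\rho$ over the two coordinates of $\bdd$. A \emph{Bowen-Margulis current} $\La_d$ is a current whose density with respect to
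\[
\rho(\xi,\eta)^{-2v}\,\mu\otimes\mu
\]
lies between two positive constants. When $d$ is strongly hyperbolic in the sense of \cite{NS}, the displayed measure is itself invariant, and we take it as $\La_d$. The lower Hausdorff dimension of a current $\La$ is
\[
\underline{\dim}_H(\La,\rho_\times):=\inf\{\dim_H(A,\rho_\times) : A \text{ is Borel and } \La(A)>0\}.
\]

\begin{theorem}\label{Thm:main}
Suppose that $\Ga$ is a non-elementary hyperbolic group and $d\in\Dc_\Ga$. Every current $\La$ satisfying $\underline{\dim}_H(\La,\rho_\times)=\dim_H(\bdd,\rho_\times)$ equals $a\La_d$ for some constant $a$.
\end{theorem}

The group may have torsion, and $\La$ need not be ergodic. For strongly hyperbolic metrics this is \cite[Theorem 1.1]{Tan}, and word metrics are treated separately in \cite[Section 7.1]{Tan}. An earlier result for free groups, stated in terms of geometric entropy, is due to Kapovich and Nagnibeda \cite{KN}.

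The proof in \cite{Tan} constructs a flow space following Mineyev, codes it by Cannon's automaton, and lifts $\La$ to a subshift of finite type. It then converts dimension into entropy, applies thermodynamic formalism on each transitive component, and concludes by the ergodicity of $\La_d$. Cantrell and Tanaka \cite{CT} found a coding by a transitive subshift and extended the theorem to potentials, which we do not consider here. For the metric Anosov property of the flow and its equilibrium states, see \cite{Dil} and \cite{CMR}.

None of these tools appears below. We quote only the basic facts on boundaries and Patterson-Sullivan measures stated in Section \ref{Sec:pre}, together with the $5r$-covering lemma.

\subsection{A connection to double ergodicity}
The ergodicity of the $\Ga$-action on $(\bdd,\La_d)$ is a theorem of Bader and Furman \cite{BF}. In \cite[Section 3.3]{Tan} it is proved by the Hopf argument and used as an input. Here it is a consequence (Corollary \ref{Cor:ergodic}). Our proof also needs less than the hypothesis of Theorem \ref{Thm:main}: it is enough that one endpoint has maximal dimension (Theorem \ref{Thm:unique}).

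\subsection{Outline of the proof}
The earlier proofs show that $\La$ is absolutely continuous with respect to $\La_d$. We prove an inequality in the opposite direction: every nonzero current of maximal dimension dominates a positive multiple of $\La_d$. Subtracting the largest such multiple then leaves nothing. This last step is a classical device, familiar from Perron-Frobenius theory and potential theory.

The inequality comes from porosity. Take a ball of radius $r$ in $\bd$. The group places a contracted copy of it, of relative size about $r$, at every location and every scale. A measure of dimension $v$ cannot avoid these copies: at some scale their union has mass at least a constant times $r^v$. Invariance carries this mass back to the original ball. One more translation gives a lower bound for $\La$ on small balls of $\bdd$.

Koskela and Rohde \cite{KR} showed that holes at a positive proportion of scales force a drop in dimension; see \cite{JJKRRS} for regular metric spaces. Versions for measures, in which the holes may carry a little mass, are due to Beliaev and Smirnov \cite{BeS} and Shmerkin \cite{Shm}. Lemma \ref{Lem:porosity} is a variant of these results, and its threshold $r^v$ corresponds to the one in \cite{Shm}. We prove it directly, by a contraction step similar to one used by Dolgopyat \cite{Dol}.

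\subsection{Organization of the paper}
Section \ref{Sec:pre} collects the background on boundaries. Section \ref{Sec:porosity} contains the porosity lemma, which does not involve the group action. In Section \ref{Sec:currents} we bound currents from below and deduce Theorem \ref{Thm:main}.

\medskip
{\bf Notation}: We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Implied constants depend only on the fixed data $\Ga$, $d$, $\rho$, $\mu$, $\La_d$. They never depend on points, group elements, scales or other measures. Balls $B(\xi,t)$ in $\bd$ are open and taken with respect to $\rho$.

\section{Preliminary}\label{Sec:pre}

\subsection{Boundary and gauges}
Fix $d\in\Dc_\Ga$. We use the following standard facts; see \cite[Chapitres 7 et 8]{GH}, \cite[Sections 5 and 6]{BoS} and \cite[Section 2 and Appendix A]{BHM}.
\begin{itemize}
\item[(a)] The Gromov product $(p|q)_o=\frac12(d(o,p)+d(o,q)-d(p,q))$ extends to $\Ga\cup\bd$. If $p_n\to p$ and $q_n\to q$, then every limit value of $(p_n|q_n)_o$ agrees with $(p|q)_o$ up to a uniformly bounded error.
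\item[(b)] For some $\varepsilon>0$, the function $\rho^\varepsilon$ on $\bd\times\bd$ is comparable to a metric. This metric makes $\bd$ a compact space, on which $\Ga$ acts by homeomorphisms with no global fixed point.
\item[(c)] There is a constant $C$ such that every $\xi\in\bd$ is the limit of a path $\phi:[0,\infty)\to\Ga$ with $\phi(0)=o$ and $\big|d(\phi(a),\phi(b))-|a-b|\big|\le C$ for all $a,b\ge0$.
\end{itemize}

Put $\rho(p,q):=e^{-(p|q)_o}$ for all $p,q\in\Ga\cup\bd$, and $\ell(x):=e^{-d(o,x)}=\ell(x^{-1})$ for $x\in\Ga$. Hyperbolicity and the triangle inequality give
\begin{equation}\label{Eq:triangle}
\rho(p,q)\lesssim\rho(p,z)+\rho(z,q)
\quad\text{and}\quad
\ell(x)\le\rho(x,p)\le1
\end{equation}
for $p,q,z\in\Ga\cup\bd$ and $x\in\Ga$. For $p,q\in\Ga$, expanding the definitions shows that
\[
(x^{-1}p|x^{-1}q)_o=d(o,x)+(p|q)_o-(x|p)_o-(x|q)_o.
\]
By (a), it follows that for all $p,q\in\Ga\cup\bd$,
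\begin{equation}\label{Eq:distortion}
\rho(x^{-1}p,x^{-1}q)\asymp\frac{\ell(x)\,\rho(p,q)}{\rho(x,p)\,\rho(x,q)}
\quad\text{and}\quad
\rho(x^{-1}p,x^{-1})\asymp\frac{\ell(x)}{\rho(x,p)},
\end{equation}
the second relation being the case $q=o$ of the first. Finally, for $\xi\in\bd$ and $0<t\le1$, the point $x=\phi(\log(1/t))$ from (c) satisfies
\begin{equation}\label{Eq:ray}
\ell(x)\asymp\rho(x,\xi)\asymp t.
\end{equation}

\subsection{Patterson-Sullivan measures}
The measure $\mu$ is quasiconformal, meaning that $\frac{dx_\ast\mu}{d\mu}(\xi)\asymp\ell(x)^v\rho(x,\xi)^{-2v}$, and it is Ahlfors regular (\cite{Coo}, \cite[Section 2]{BHM}):
\begin{equation}\label{Eq:Ahlfors}
\mu(B(\xi,t))\asymp\min\{t,1\}^v\quad\text{for $\xi\in\bd$ and $t>0$}.
\end{equation}
We recall why $\La_d$ exists (cf.\ \cite{Fur}). By quasiconformality and \eqref{Eq:distortion}, all translates of $\rho^{-2v}\mu\otimes\mu$ are uniformly comparable, so their supremum is a Bowen-Margulis current. For a strongly hyperbolic metric both relations are equalities, and the translates coincide.

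Replacing $d$ by $\varepsilon d$ turns $\rho$ into $\rho^\varepsilon$, divides $v$ and all Hausdorff dimensions by $\varepsilon$, and leaves $\mu$ and $\La_d$ unchanged. Changing $\rho$ on $\bd\times\bd$ by a bounded factor affects neither dimensions nor \eqref{Eq:triangle}--\eqref{Eq:Ahlfors}. By (b), \emph{we may and do assume that $\rho$ restricts to a metric of diameter at most $1$ on $\bd$.}

\subsection{Hausdorff dimension}\label{Sec:dimension}
Let $\Mc$ be the set of currents $\La$, including $0$, such that
\[
\La\{(\xi,\eta)\in\bdd:\eta\in A\}=0\quad\text{for every Borel set $A\subset\bd$ with $\dim_H(A,\rho)<v$}.
\]
By \eqref{Eq:Ahlfors}, every such $A$ is $\mu$-null, so $\La_d\in\Mc$.

Again by \eqref{Eq:Ahlfors}, for $t\le1$ a strip $\bd\times B(\eta,t)$ is covered by $\lesssim t^{-v}$ balls of radius $t$ for $\rho_\times$. Hence
\[
\dim_H(\bd\times A,\rho_\times)\le v+\dim_H(A,\rho).
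\]
The measure $\mu\otimes\mu$ gives mass $\lesssim t^{2v}$ to balls of radius $t$ and full mass to $\bdd$, and so $\dim_H(\bdd,\rho_\times)=2v$. Consequently, \emph{every current satisfying the hypothesis of Theorem \ref{Thm:main} belongs to $\Mc$.}

\subsection{The action on the boundary}
The next lemma gives boundary forms of three familiar properties: cocompactness, properness, and the possibility of joining two geodesic segments after a bounded correction.

\begin{lemma}\label{Lem:action}
\leavevmode
\begin{itemize}
\item[(i)] There is a constant $\kappa>0$ such that the $\Ga$-translates of the open, relatively compact set $U:=\{(\xi,\eta)\in\bdd:\rho(\xi,\eta)>\kappa\}$ cover $\bdd$.
\item[(ii)] For each $C\ge1$, the number of $x\in\Ga$ with $\ell(x)\ge t/C$ and $\rho(x,\xi)\le Ct$ is bounded uniformly in $\xi\in\bd$ and $t>0$.
\item[(iii)] For all $\zeta,\omega\in\bd$ and $0<t\le1$, there is $x\in\Ga$ with
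\[
\ell(x)\asymp\rho(x,x\omega)\asymp t\quad\text{and}\quad x\omega\in B(\zeta,t).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $(\xi,\eta)\in\bdd$, take $x$ as in \eqref{Eq:ray} with $t=\rho(\xi,\eta)$. Then $\rho(x,\eta)\lesssim t$ by \eqref{Eq:triangle}, so $\rho(x^{-1}\xi,x^{-1}\eta)\gtrsim1$ by \eqref{Eq:distortion}.

(ii) Any two such elements $x,y$ satisfy $e^{d(x,y)}=\rho(x,y)^2/(\ell(x)\ell(y))\lesssim C^4$. All $d$-balls of a given radius have the same finite cardinality.

(iii) The open sets $\{\omega\in\bd:s\omega\ne\omega\}$ for $s\in\Ga$ cover $\bd$. By compactness, there is a finite set $F\subset\Ga$ containing $o$ such that $\max_{s\in F}\rho(\omega,s\omega)\gtrsim1$ for all $\omega\in\bd$.

Choose $y$ with $\ell(y)\asymp\rho(y,\zeta)\asymp t$. Since $\rho(\omega,s\omega)\lesssim\rho(y^{-1},\omega)+\rho(y^{-1},s\omega)$, some $s\in F$ satisfies $\rho(y^{-1},s\omega)\asymp1$. The second relation in \eqref{Eq:distortion}, applied to $y^{-1}$ and $p=s\omega$, gives $\rho(y,ys\omega)\asymp t$. Put $x:=ys$. As $d(x,y)$ is bounded, we have $\ell(x)\asymp\rho(x,x\omega)\asymp t$. Also $\rho(\zeta,x\omega)<Ct$ for a constant $C\ge1$, by \eqref{Eq:triangle}. Running the argument with $t/C$ in place of $t$ proves the claim.
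\end{proof}

We fix $\kappa$ and $U$ from now on. By (i), every nonzero current $\La$ satisfies $0<\La(U)<\infty$.

\section{Dimension and porosity}\label{Sec:porosity}

The following lemma uses only \eqref{Eq:Ahlfors}. It is essential that the implied constant is independent of $r$.

\begin{lemma}\label{Lem:porosity}
Let $\nu$ be a finite Borel measure on $\bd$ that vanishes on all Borel sets of Hausdorff dimension less than $v$. Let $0<r\le1/2$, and for each integer $n\ge0$ let $Z_n\subset\bd$ be a set meeting every ball of radius $r^n$. Then for some $n$,
\[
\nu\Big(\bigcup_{z\in Z_n}B(z,r^{n+1})\Big)\gtrsim r^v\,\nu(\bd).
\]
\end{lemma}

\begin{proof}
We may assume that $\nu(\bd)=1$. Define
\[
f_n(\eta):=\max\Big\{0,\,1-\frac{\rho(\eta,Z_n)}{r^{n+1}}\Big\},
\qquad S_n:=\sum_{k=0}^{n-1}f_k,
\qquad I_n:=\int e^{-S_n}\,d\mu.
\]
Since $f_n\le1$ and $f_n$ vanishes outside the union in the statement, it suffices to find $n$ with $\int f_n\,d\nu\gtrsim r^v$.

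First we show that $I_n$ decays exponentially. Let $Y_n\subset\bd$ be a maximal set of points at mutual distances at least $4r^n$. For $y\in Y_n$, the balls $B(y,2r^n)$ are disjoint and the balls $B(y,4r^n)$ cover $\bd$. The Lipschitz constant of $S_n$ is at most $\sum_{k=1}^nr^{-k}\le2r^{-n}$, so $|S_n-S_n(y)|\le8$ on $B(y,4r^n)$. By \eqref{Eq:Ahlfors},
\begin{equation}\label{Eq:sum}
I_n\asymp r^{nv}\sum_{y\in Y_n}e^{-S_n(y)}.
\end{equation}
Each $B(y,2r^n)$ contains a ball of radius $r^{n+1}/2$ centered in $Z_n$, and $f_n\ge1/2$ on that ball. Hence
\[
I_n-I_{n+1}=\int e^{-S_n}(1-e^{-f_n})\,d\mu\gtrsim r^{(n+1)v}\sum_{y\in Y_n}e^{-S_n(y)}\asymp r^vI_n.
\]
Thus there is a constant $c>0$ such that $\theta:=cr^v$ satisfies $I_{n+1}\le(1-3\theta)I_n$ for all $n$. As $I_0=1$, we get $I_n\le e^{-3\theta n}$.

Next consider $A_n:=\{S_n\le2\theta n\}$. If $B(y,4r^n)$ meets $A_n$, then $e^{-S_n(y)}\ge e^{-2\theta n-8}$. By \eqref{Eq:sum}, the set $A_n$ is therefore covered by $\lesssim r^{-nv}e^{-\theta n}$ balls of radius $4r^n$. Choose $D\in(0,v)$ with $r^{D-v}e^{-\theta}<1$. Then $\sum_nr^{nD}\,r^{-nv}e^{-\theta n}<\infty$, so $\limsup_nA_n$ has zero $D$-dimensional Hausdorff measure. This set is thus $\nu$-null, and $\nu(A_n)\to0$.

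Take $m\ge1$ with $\nu(A_m)\le1/2$. Then
\[
\sum_{n=0}^{m-1}\int f_n\,d\nu=\int S_m\,d\nu\ge\theta m,
\]
and so $\int f_n\,d\nu\ge\theta=cr^v$ for some $n<m$.
\end{proof}

\section{Currents of maximal dimension}\label{Sec:currents}

\subsection{Lower bounds}
We first localize one endpoint, and then both.

\begin{lemma}\label{Lem:strip}
There is a constant $L\ge1$ such that for all $\La\in\Mc$, $\omega\in\bd$ and $0<r\le1/2$, the set
\[
W(\omega,r):=\{(\xi,\eta)\in\bdd:\rho(\xi,\eta)\ge1/L,\ \rho(\eta,\omega)\le Lr\}
\]
satisfies $\La(W(\omega,r))\gtrsim r^v\La(U)$.
\end{lemma}

\begin{proof}
For each $n\ge0$, Lemma \ref{Lem:action} (iii) provides a set $G_n\subset\Ga$ such that $\ell(x)\asymp\rho(x,x\omega)\asymp r^n$ for all $x\in G_n$, and $Z_n:=G_n\omega$ meets every ball of radius $r^n$. Apply Lemma \ref{Lem:porosity} to the projection $\nu$ of $\La|_U$ to the second coordinate. We obtain $n$ such that, with $t:=r^n$,
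\[
r^v\La(U)\lesssim\sum_{x\in G_n}\La(E_x),
\quad\text{where }E_x:=\{(\xi,\eta)\in U:\rho(\eta,x\omega)<rt\}.
\]

Let $x\in G_n$ and $(\xi,\eta)\in E_x$. By \eqref{Eq:triangle} we have $\rho(x,\eta)\asymp t$. We also have $\rho(x,\xi)\asymp1$, because $t\asymp\ell(x)\le\rho(x,\xi)$ and so
\[
\kappa<\rho(\xi,\eta)\lesssim\rho(x,\xi)+t\lesssim\rho(x,\xi).
\]
Substituting into \eqref{Eq:distortion} gives
\[
\rho(x^{-1}\xi,x^{-1}\eta)\asymp1,
\qquad
\rho(x^{-1}\eta,\omega)\asymp\frac{\rho(\eta,x\omega)}{t}<r,
\qquad
\rho(x^{-1}\xi,x^{-1})\asymp t.
\]
The first two estimates show that $x^{-1}E_x\subset W(\omega,r)$ for a suitable constant $L$. By the third, if a given pair $(\xi',\eta')$ lies in $x^{-1}E_x$, then $\rho(\xi',x^{-1})\asymp\ell(x^{-1})\asymp t$. Lemma \ref{Lem:action} (ii) allows only boundedly many such $x$. Since $\La$ is invariant,
\[
\sum_{x\in G_n}\La(E_x)=\sum_{x\in G_n}\La(x^{-1}E_x)\lesssim\La(W(\omega,r)).\qedhere
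\]
\end{proof}

\begin{proposition}\label{Prop:domination}
There is a constant $c>0$ such that $\La\ge c\,\La(U)\,\La_d$ for every $\La\in\Mc$.
\end{proposition}

\begin{proof}
Let $(\xi,\eta)\in U$, let $t>0$ be below a sufficiently small constant, and choose $x$ with $\ell(x)\asymp\rho(x,\xi)\asymp t$. We claim that for a constant $C$,
\begin{equation}\label{Eq:box}
x\,W(x^{-1}\eta,t^2)\subset B(\xi,Ct)\times B(\eta,Ct).
\end{equation}
Let $(\xi',\eta')$ belong to the left side. By \eqref{Eq:distortion} and $\rho\le1$,
\[
t\,\rho(\eta,\eta')\lesssim\rho(x^{-1}\eta,x^{-1}\eta')\le Lt^2,
\]
so $\rho(\eta,\eta')\lesssim t$. Then $\kappa<\rho(\xi,\eta)\lesssim t+\rho(x,\eta')$ by \eqref{Eq:triangle}, and hence $\rho(x,\eta')\asymp1$ since $t$ is small. Using \eqref{Eq:distortion} again,
\[
1/L\le\rho(x^{-1}\xi',x^{-1}\eta')\lesssim t/\rho(x,\xi').
\]
Thus $\rho(x,\xi')\lesssim t$, and so $\rho(\xi,\xi')\lesssim t$. This proves \eqref{Eq:box}.

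By \eqref{Eq:box}, invariance and Lemma \ref{Lem:strip}, there is a constant $t_0>0$ such that
\begin{equation}\label{Eq:ball}
\La\big(B(\xi,t)\times B(\eta,t)\big)\gtrsim t^{2v}\La(U)\quad\text{for $(\xi,\eta)\in U$ and $0<t\le t_0$}.
\end{equation}
Let $V\subset U$ be open. The $5r$-covering lemma \cite[Theorem 1.2]{Hei} gives countably many disjoint $\rho_\times$-balls contained in $V$, of radii $t_i\le t_0$, such that the concentric balls of radii $5t_i$ cover $V$. On $U$ we have $\La_d\lesssim\mu\otimes\mu$. So \eqref{Eq:Ahlfors} and \eqref{Eq:ball} yield
\[
\La(U)\,\La_d(V)\lesssim\La(U)\sum_it_i^{2v}\lesssim\La(V).
\]
By outer regularity the inequality extends to all Borel subsets of $U$. By Lemma \ref{Lem:action} (i), every Borel subset of $\bdd$ is a countable disjoint union of translates of such sets. The claim follows since both measures are invariant.
\end{proof}

\subsection{Uniqueness}
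In view of Section \ref{Sec:dimension}, the next statement contains Theorem \ref{Thm:main}.

\begin{theorem}\label{Thm:unique}
Every $\La\in\Mc$ equals $a\La_d$ for some $a\ge0$.
\end{theorem}

\begin{proof}
Let $a$ be the supremum of all $b\ge0$ with $\La\ge b\La_d$. Then $a\le\La(U)/\La_d(U)<\infty$ and $\La\ge a\La_d$. The difference $\La':=\La-a\La_d$, defined first on relatively compact Borel sets, is a current. It lies in $\Mc$ because $\La'\le\La$. Proposition \ref{Prop:domination} applied to $\La'$ gives
\[
\La\ge\big(a+c\,\La'(U)\big)\La_d.
\]
By the choice of $a$ we have $\La'(U)=0$, and hence $\La'=0$ by Lemma \ref{Lem:action} (i).
\end{proof}

\begin{corollary}[cf.\ \cite{BF}]\label{Cor:ergodic}
The action of $\Ga$ on $(\bdd,\La_d)$ is ergodic.
\end{corollary}

\begin{proof}
If $E\subset\bdd$ is an invariant Borel set, then $\La_d|_E\in\Mc$, so $\La_d|_E=a\La_d$ for some $a\ge0$. If $a=0$, then $E$ is null. If $a>0$, then its complement is null.
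\end{proof}

\end{document}
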